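\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Expansions for Longest Monotone Subsequences: A Short Proof]
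{A Short Proof of the Asymptotic Expansions for Longest Monotone Subsequences of Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, to all orders, the asymptotic expansions of the length distributions of longest monotone subsequences in random involutions. Bornemann obtained them in the fixed-point free cases subject to two hypotheses and conjectured them in the general case. Our proof uses no hypothesis and treats all cases at once. A M\"obius map writes the generating functions and the Tracy--Widom distributions as series over the same Cauchy determinants, so that only a scalar exponential has to be expanded. Integration by parts turns each term into a combination of derivatives of the limit law with rational polynomial coefficients, and the positivity of Haar measure justifies the de-Poissonization.
\end{abstract}

\maketitle

\section{Introduction}

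Let $L_n^\boxdot$ be the length of a longest increasing subsequence of a uniformly random involution of $n$ letters. For a uniformly random fixed-point free involution of $2n$ letters, let $L_n^\boxslash$ and $L_n^\boxbslash$ be the lengths of a longest increasing and of a longest decreasing subsequence. In the notation of Bornemann \cite{B}, their distributions are
\[
p_\boxslash(n;l)=\prob(L_n^\boxslash\le l),\qquad
p_\boxbslash(n;l)=\prob(L_n^\boxbslash\le 2l),\qquad
p_\boxdot(n;l)=\prob(L_n^\boxdot\le l).
\]
The three cases $\varoast\in\{\boxslash,\boxbslash,\boxdot\}$ will enter only through the parameters
\begin{equation}\label{eq:cases}
(N,\alpha,\nu,\beta):=
\begin{cases}
(2n,\,0,\,l-1,\,4), & \varoast=\boxslash,\\
(2n,\,0,\,2l+1,\,1), & \varoast=\boxbslash,\\
(n,\,1,\,l,\,1), & \varoast=\boxdot,
\end{cases}
\end{equation}
the intensity $r:=\sqrt N$ and the scaling
\begin{equation}\label{eq:scaling}
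\eps:=r^{-1/3},\qquad t:=\eps\,(\nu+\alpha-2r).
\end{equation}
Baik and Rains \cite{BR2} proved that $p_\varoast(n;l)=F_\beta(t)+o(1)$, where $F_\beta$ is a Tracy--Widom distribution. We show in Thm.~\ref{thm:main} that, for each fixed $m$ and uniformly for bounded $t$,
\begin{equation}\label{eq:intro}
p_\varoast(n;l)=F_\beta(t)+\sum_{j=1}^m N^{-j/6}\sum_{k=1}^j c_{\alpha,jk}(t)F_\beta^{(k)}(t)+O\big(N^{-(m+1)/6}\big),
\end{equation}
with computable polynomials $c_{\alpha,jk}\in\Q[t]$ that vanish if $\alpha=0$ and $j$ is odd.

The expansion \eqref{eq:intro} and its explicit coefficients were found by Bornemann. In the fixed-point free cases it is his main result \cite[Thm.~6.2]{B}. There, the existence of the expansion rests on a \emph{tameness hypothesis}, and the form of the terms beyond the first rests on a \emph{linear form hypothesis}. The general involution case is \cite[Conj.~6.1]{B}. We know of no earlier unconditional proof in any of the three cases.

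\subsection*{Expansions of Poissonized Distributions}
First order corrections to the Poissonized limit laws were obtained by Baik and Jenkins \cite{BJ} and by Forrester and Mays \cite{FM}. To get all orders, Bornemann identifies the Poissonized distributions with hard-edge probabilities by means of Painlev\'e and Chazy equations, inserts Olver's expansion of the Bessel functions, and perturbs operator determinants in trace norm. This expresses the terms by traces of resolvents. He converts them to derivatives of $F_\beta$ by using the Riemann--Hilbert result of \cite{BJ}, the case $\beta=2$ \cite{B1} and Painlev\'e~II, assuming from the second order on that such a conversion exists. For $\beta=2$, kernel expansions to all orders have since been established by Riemann--Hilbert methods \cite{LMZ,YZ}, whereas the linear form of the terms was verified order by order, up to the tenth, by computer algebra \cite{B1,B3}.

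We work with the Fredholm series instead. In suitable contour variables the series of the Poissonized distribution and that of $F_\beta$ are built from the same Cauchy determinants; they differ by the exponential of a series in the odd power sums $s_1,s_3,\ldots$ of those variables. The expansion is the Taylor expansion of this exponential. Integration by parts eliminates $s_3,s_5,\ldots$ in favor of $s_1$, and $s_1$ acts as $-d/dt$. This explains the linear form.

The tools behind this argument are known. Series of Cauchy determinants are continuous versions of the KdV multi-soliton formula and occur in matrix models \cite{Kostov}. Our integration by parts is a Virasoro constraint; see Adler, Shiota and van Moerbeke \cite{ASvM} for such constraints on Fredholm determinants, and Hollowood et al.\ \cite{HMPN} for their relation to string equations. What we add is their use in reducing all the expansion terms.

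\subsection*{Generalized de-Poissonization}
The analytic de-Poissonization of Jacquet and Szpankowski \cite{JS} needs a growth bound in the complex plane, here uniformly in $l$. In \cite{B} it is derived from $H$-admissibility and the tameness hypothesis, which concerns the zeros of the generating functions. These functions are, however, Laplace transforms of positive measures, and the inequality $|f(z)|\le f(\Re z)$ is all that is required. For the unitary group, Xia \cite[\S2]{Xia} has used the same inequality to extract coefficients in his work on log-concavity for general permutations.

\subsection*{Organization of the paper}
Sect.~\ref{sect:gen} states the results that we quote, namely \eqref{eq:group}, \eqref{eq:BE} and \eqref{eq:FS}. They are exact identities and involve no asymptotics. No result of \cite{B} or \cite{B1} enters the proof, and the hard-edge probabilities are not needed. In Sect.~\ref{sect:poisson} we expand the Poissonized distributions and find the form of the terms. Sect.~\ref{sect:depoisson} de-Poissonizes, and Sect.~\ref{sect:main} concludes the proof. The arithmetic for the explicit coefficients, which can be done by hand, is recorded in Appendix~\ref{app}.

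\section{The Generating Functions}\label{sect:gen}

\subsection{Group integrals}
Let $f_l^\varoast(z)$ be the power series in which $z^N/N!$ is multiplied by the number of involutions of $N$ letters that are counted by $p_\varoast(n;l)$; the constant term is $1$. Without the restriction on the length this series would be $e^{\alpha z+z^2/2}$. Put
\[
g_\nu^\pm(z):=\E_{U\in O^\pm(\nu+1)}\,e^{z\tr U},
\]
the Haar average over the orthogonal matrices of determinant $\pm1$. By Rains \cite[Thm.~3.4]{Rains} and Baik and Rains \cite[\S\S1,\,2,\,4]{BR1}, with $\nu$ as in \eqref{eq:cases},
\begin{equation}\label{eq:group}
f_l^\boxslash(z)=\tfrac12\big(g_\nu^-(z)+g_\nu^+(z)\big),\qquad
f_l^\boxbslash(z)=g_\nu^-(z),\qquad
f_l^\boxdot(z)=e^zg_\nu^-(z).
\end{equation}
We define the Poissonized distributions by
\[
G_\pm(z):=e^{-z^2/2}g_\nu^\mp(z),\qquad G_1:=G_+,\qquad G_4:=\tfrac12(G_++G_-).
\]
Then, in all three cases,
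\begin{equation}\label{eq:ratio}
p_\varoast(n;l)=\frac{[z^N]\,e^{\alpha z+z^2/2}\,G_\beta(z)}{[z^N]\,e^{\alpha z+z^2/2}}.
\end{equation}

\begin{lemma}\label{lem:growth}
For all $z\in\C$ and all integers $\nu\ge0$ we have $|G_\pm(z)|\le 2e^{(\Im z)^2/2}$.
\end{lemma}

\begin{proof}
Let $x=\Re z$. Since $\tr U$ is real,
\[
|g_\nu^\mp(z)|\le g_\nu^-(x)+g_\nu^+(x)=2f_{\nu+1}^\boxslash(x)\le 2e^{x^2/2},
\]
where the last step compares the coefficients of two even series. Divide by $|e^{z^2/2}|$.
\end{proof}

\subsection{Fredholm determinants}
Let $\iota_k$ and $\gamma_k=(-1)^kJ_k(2z)$ be the coefficients of $w^k$ in $e^{z(w+1/w)}$ and in $e^{-z(w-1/w)}$, respectively. For $d\ge1$ one has
\begin{equation}\label{eq:BE}
\begin{alignedat}{2}
g_{2d}^\pm(z)&=e^{\pm z}\det(\iota_{j-k}\mp\iota_{j+k+1})_{0\le j,k<d}
&&=e^{z^2/2}\det(\delta_{jk}\mp\gamma_{j+k+1})_{j,k\ge d},\\
g_{2d+1}^-(z)&=\det(\iota_{j-k}-\iota_{j+k+2})_{0\le j,k<d}
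&&=e^{z^2/2}\det(\delta_{jk}-\gamma_{j+k+2})_{j,k\ge d},\\
g_{2d-1}^+(z)&=\tfrac12\det(\iota_{j-k}+\iota_{j+k})_{0\le j,k<d}
&&=e^{z^2/2}\det(\delta_{jk}+\gamma_{j+k})_{j,k\ge d}.
\end{alignedat}
\end{equation}
In each line the first equality is Weyl's integration formula \cite[Thm.~2.2]{BR1}. The second is the identity of Borodin--Okounkov type due to Basor and Ehrhardt \cite[Props.~3.3 and 4.1, cases I--IV]{BE}, taken with $a_+(w)=e^{zw}$.\footnote{Courteaut and Johansson \cite[\S1]{CJ} combine the two formulae in the same way.} Conjugating with $\operatorname{diag}((-1)^j)$ and shifting the indices merges the three lines into
\begin{equation}\label{eq:Bessel}
G_\pm(z)=\det\big(\delta_{jk}\mp J_{\nu+1+j+k}(2z)\big)_{j,k\ge0}\qquad(\nu\ge2).
\end{equation}
The limit laws, normalized as in \cite{B}, have the same shape. By Ferrari and Spohn \cite{FS},
\begin{equation}\label{eq:FS}
F_1=F_+,\qquad F_4=\tfrac12(F_++F_-),\qquad
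F_\pm(t):=\det\big(I\mp\Ai(x+y+t)\big)\big|_{L^2(0,\infty)}.
\end{equation}

\section{Expansion of the Poissonized Distributions}\label{sect:poisson}

In this section $\nu\ge2$ is any integer, $r\ge1$ is real and $\alpha\in\{0,1\}$. We define $\eps$ and $t$ by \eqref{eq:scaling} and keep $t$ in a fixed compact interval. Constants $c,C>0$ and implied constants depend only on that interval and on the order $m$.

Let $\cA:=\Q[t,s_1,s_3,s_5,\ldots]$. For each $k$ we read the elements of $\cA$ as functions of $u\in\C^k$ by putting $s_j=u_1^j+\cdots+u_k^j$. We recall Cauchy's determinant,
\begin{equation}\label{eq:Cauchy}
\Delta_k(u):=\det\Big(\frac1{u_i+u_j}\Big)_{i,j=1}^k
=\prod_i\frac1{2u_i}\prod_{i<j}\Big(\frac{u_i-u_j}{u_i+u_j}\Big)^2.
\end{equation}
If $\Re u_i\ge1$ for all $i$, Hadamard's inequality gives $|\Delta_k|\le k^{k/2}$. With the line $\Gamma:=1+\ii\R$ oriented upwards, we define for $Q\in\cA$
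\begin{equation}\label{eq:bracket}
\langle Q\rangle_\pm:=\sum_{k=0}^\infty\frac{(\mp1)^k}{k!}\int_{\Gamma^k}Q\,e^{s_3/3-ts_1}\,\Delta_k(u)\,\frac{d^ku}{(2\pi\ii)^k},
\end{equation}
the term $k=0$ being the value of $Q$ at $s=0$. On $\Gamma$ we have $|e^{u^3/3-tu}|=e^{4/3-t-|u|^2}$, and on $\Gamma^k$ we have $|s_j|\le k\prod_i|u_i|^j$. Hence the $k$-th term is at most $C_Q^k\,k^{k/2}/k!$ for $k\geq1$, so the series converges and can be differentiated termwise in $t$. We write $\langle\cdot\rangle_\beta$, $\beta=1,4$, for the same combinations of the two signs as in \eqref{eq:FS}.

The expansion is generated by two elements of $\cA[[\eps]]$,
\begin{equation}\label{eq:SY}
\begin{aligned}
S&:=\sum_{j=2,4,\ldots}\Big(\frac\eps2\Big)^j\Big(\frac{j+2}{2(j+3)}\,s_{j+3}-\frac{t}{j+1}\,s_{j+1}\Big)
+2\alpha\sum_{j=1,3,\ldots}\Big(\frac\eps2\Big)^j\,\frac{s_j}{j},\\
Y&:=4\sum_{j=1,3,\ldots}\Big(\frac\eps2\Big)^js_j.
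\end{aligned}
\end{equation}
We write $e^{S+\zeta Y}=\sum_{j\ge0}Q_j(\zeta)\eps^j$, where $Q_j\in\cA[\zeta]$ has degree at most $j$ in $\zeta$.

\begin{theorem}\label{thm:poisson}
For each fixed integer $m\ge0$, uniformly for $\zeta\in\C$,
\begin{equation}\label{eq:poisson}
G_\pm(r+\zeta)=\sum_{j=0}^m\langle Q_j(\zeta)\rangle_\pm\,\eps^j
+O\Big(\eps^{m+1}(1+|\zeta|)^{m+1}e^{(\Im\zeta)^2/2}\Big).
\end{equation}
\end{theorem}

To describe the terms, give $s_j$ the \emph{weight} $(j+3)/4$ and $t$ the weight $0$. The weight of a polynomial is the largest total weight of its monomials.

\begin{theorem}\label{thm:linear}
We have $\langle1\rangle_\pm=F_\pm(t)$. If $Q\in\cA$ vanishes at $s=0$ and has weight at most $j$, then there are $c_1,\ldots,c_j\in\Q[t]$, the same for both signs, such that
\[
\langle Q\rangle_\pm=\sum_{k=1}^jc_k(t)F_\pm^{(k)}(t).
\]
\end{theorem}

After two preparatory lemmas, these theorems are proved in Sects.~\ref{sect:general} and \ref{sect:form}.

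\subsection{Series of Cauchy determinants}
Let $\Gamma_\eps$ be the boundary of $\{u:\Re u\ge1,\ |u|\le4/\eps\}$, oriented clockwise. It consists of a segment of $\Gamma$ and a circular arc. For $u\in\Gamma_\eps$ put
\[
a:=\frac{\eps u}2,\qquad w:=\frac{1+a}{1-a},\qquad \phi(u):=e^{z(w-1/w)}\,w^{-\nu}.
\]

\begin{lemma}\label{lem:series}
We have $F_\pm(t)=\langle1\rangle_\pm$ and, for $z\in\C$,
\begin{equation}\label{eq:series}
G_\pm(z)=\sum_{k=0}^\infty\frac{(\mp1)^k}{k!}\int_{\Gamma_\eps^k}\phi(u_1)\cdots\phi(u_k)\,\Delta_k(u)\,\frac{d^ku}{(2\pi\ii)^k}.
\end{equation}
\end{lemma}

\begin{proof}
Consider a kernel $K(x,y)=\int b(x,u)b(y,u)\,d\omega(u)$ with $\int\|b(\cdot,u)\|_2^2\,d|\omega|(u)<\infty$. Expanding over permutations and using Fubini's theorem, we get
\[
\int\det\big(K(x_i,x_j)\big)_{i,j=1}^k\,d^kx
=\int\det\Big(\int b(x,u_i)b(x,u_j)\,dx\Big)_{i,j=1}^k\,d\omega(u_1)\cdots d\omega(u_k).
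\]
The left side, multiplied by $(\mp1)^k/k!$, is the $k$-th term of the Fredholm series of $\det(I\mp K)$.

By Airy's integral, the kernel in \eqref{eq:FS} has this form with $b(x,u)=e^{-xu}$ and $d\omega=e^{u^3/3-tu}du/(2\pi\ii)$ on $\Gamma$. The inner integral is $1/(u_i+u_j)$, which proves the first claim.

The contour $\Gamma_\eps$ runs clockwise around the pole of $w$ and does not enclose its zero. Its image therefore winds once, counterclockwise, around $w=0$, and it lies in $|w|>1$. Since $J_k(2z)=\oint e^{z(w-1/w)}w^{-k-1}dw/(2\pi\ii)$, the matrix in \eqref{eq:Bessel} has the form above with counting measure on $x=0,1,2,\ldots$, with $b(x,u)=w^{-x-1}$ and with $d\omega=\phi\,dw/(2\pi\ii)$. Now
\[
\sum_{x\ge0}(w_iw_j)^{-x-1}=\frac1{w_iw_j-1}=\frac{(1-a_i)(1-a_j)}{\eps\,(u_i+u_j)},
\qquad dw=\frac{\eps\,du}{(1-a)^2}.
\]
The factors $\eps$ and $1-a_i$ cancel, and \eqref{eq:series} follows.
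\end{proof}

\begin{lemma}\label{lem:gauss}
If $|z-r|\le1/\eps$, then $|\phi(u)|\le Ce^{-c|u|^2}$ on $\Gamma_\eps$.
\end{lemma}

\begin{proof}
On $\Gamma_\eps$ we have $\Re a\ge\eps/2$, $|a|\le2$, $|1+a|\ge1$ and $|1-a|\ge1/2$. Hence $w-1/w$ and $\log|w|$ are $O(\eps|u|)$. As $z-r$ and $\nu-2r$ are $O(1/\eps)$, writing $w=e^{\sigma+\ii\theta}$ with $\sigma>0$ gives
\[
\log|\phi(u)|=r\psi+O(|u|),\qquad \psi:=2(\sinh\sigma\cos\theta-\sigma).
\]
From $\sigma\ge\tanh\sigma$ we obtain
\[
\psi\le 2\tanh\sigma\,(\cosh\sigma\cos\theta-1)
=\frac{|w|^2-1}{|w|^2+1}\,\Re\Big(w+\frac1w-2\Big)
=\frac{8\Re a\cdot\big(\Re(a^2)-|a|^4\big)}{(1+|a|^2)\,|1-a^2|^2}.
\]
The last denominator lies between $1/4$ and $125$. If $|u|\le2$, then $r\psi\le32r|a|^3\le32$. If $|u|\ge2$, then $\Re(a^2)-|a|^4\le-|a|^2/2$: on the segment because $\Re(u^2)=2-|u|^2$, and on the arc because $|a|=2$. In this case $r\psi\le-|u|^2/250$.
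\end{proof}

\subsection{Proof of the general form of the expansion}\label{sect:general}
We prove Thm.~\ref{thm:poisson}. Let $z=r+\zeta$. If $|\zeta|>1/\eps$, the error term in \eqref{eq:poisson} absorbs the left side, by Lemma~\ref{lem:growth}, and it absorbs each term of the sum, since $\deg_\zeta Q_j\le j$. So let $|\zeta|\le1/\eps$.

We compare \eqref{eq:series} with the series \eqref{eq:bracket} for $Q=\sum_{j\le m}Q_j(\zeta)\eps^j$. The terms $k=0$ are both $1$. For $k\ge1$ and $u\in\Gamma^k\cup\Gamma_\eps^k$ put
\[
\rho:=(1+|\zeta|)\,|u_1\cdots u_k|^3\ge1.
\]
Hold $u,t,\zeta$ fixed for a moment and let $\eps$ vary in the complex disk $|\eps|\le1/\rho$. There we have $(1+|\zeta|)|\eps^js_j|\le k$ for $j\ge1$ and $|\eps^js_{j+1}|,|\eps^js_{j+3}|\le k$ for $j\ge2$, so that $|S+\zeta Y|\le Ck$. Cauchy's estimate and the maximum principle yield
\begin{equation}\label{eq:taylor}
|Q_j(\zeta)|\le e^{Ck}\rho^j,\qquad
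\Big|e^{S+\zeta Y}-\sum_{j=0}^mQ_j(\zeta)\eps^j\Big|\le(m+2)\,e^{Ck}\,|\eps\rho|^{m+1}\quad(|\eps|\rho\le1).
\end{equation}

We return to $\eps=r^{-1/3}$. The parts of $\Gamma^k$ and $\Gamma_\eps^k$ on which $\eps\rho\le1$ coincide, and there $|a_i|\le1/2$. Expanding
\[
\log\phi=(\eps^{-3}+\zeta)\,\frac{4a}{1-a^2}-2\,(2\eps^{-3}+t\eps^{-1}-\alpha)\artanh a
\]
in powers of $a$ shows that $\phi(u_1)\cdots\phi(u_k)=e^{s_3/3-ts_1}e^{S+\zeta Y}$ on this common part, so the second bound in \eqref{eq:taylor} applies. Where $\eps\rho>1$ we bound the two integrands separately, by Lemma~\ref{lem:gauss} and by the first bound in \eqref{eq:taylor}, and use $(\eps\rho)^j\le(\eps\rho)^{m+1}$ for $0\le j\le m$. Altogether the two $k$-fold integrals differ by at most
\[
\eps^{m+1}(1+|\zeta|)^{m+1}\,k^{k/2}\Big(C\int_{\Gamma\cup\Gamma_\eps}|u|^{3m+3}e^{-c|u|^2}\,|du|\Big)^k.
\]
The last integral is bounded independently of $\eps$. Dividing by $k!$ and summing gives \eqref{eq:poisson}.\qed

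\subsection{Functional form of the terms}\label{sect:form}
We prove Thm.~\ref{thm:linear}. By Lemma~\ref{lem:series} and differentiation of \eqref{eq:bracket},
\begin{equation}\label{eq:s1}
\langle s_1^k\rangle_\pm=(-1)^kF_\pm^{(k)}(t)\qquad(k\ge0).
\end{equation}
It remains to eliminate $s_3,s_5,\ldots$\,. Let $\mu\ge0$ be even and let $\kappa,\lambda$ run through the positive odd integers. The product formula \eqref{eq:Cauchy} gives, as an identity of rational functions,
\begin{align*}
\frac1{\Delta_k}\sum_i\frac{\partial}{\partial u_i}\big(u_i^{\mu+1}\Delta_k\big)
&=\mu\sum_iu_i^\mu+2\sum_{i<j}\bigg(\frac{u_i^{\mu+1}-u_j^{\mu+1}}{u_i-u_j}-\frac{u_i^{\mu+1}+u_j^{\mu+1}}{u_i+u_j}\bigg)\\
&=\mu\sum_iu_i^\mu+2\sum_{\kappa+\lambda=\mu}\,\sum_{i\ne j}u_i^\kappa u_j^\lambda
=2\sum_{\kappa+\lambda=\mu}s_\kappa s_\lambda,
\end{align*}
because there are $\mu/2$ pairs $(\kappa,\lambda)$. Also, $\sum_iu_i^{\mu+1}\partial/\partial u_i$ maps $s_\kappa$ to $\kappa s_{\kappa+\mu}$. For $Q\in\cA$ the function $u_i^{\mu+1}Q\,e^{s_3/3-ts_1}\Delta_k$ is smooth on $\Gamma^k$ and has Gaussian decay, so its $u_i$-derivative integrates to zero. Summing over $i$ and $k$ we get, for both signs,
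\begin{equation}\label{eq:rule}
\langle s_{\mu+3}\,Q\rangle_\pm=\Big\langle t\,s_{\mu+1}Q-2\sum_{\kappa+\lambda=\mu}s_\kappa s_\lambda Q-\sum_\kappa\kappa\,s_{\kappa+\mu}\frac{\partial Q}{\partial s_\kappa}\Big\rangle_\pm.
\end{equation}

Let $Q$ be a monomial, and count degrees by $\deg s_j=j$, $\deg t=0$. Every monomial on the right of \eqref{eq:rule} has smaller degree than $s_{\mu+3}Q$ and vanishes at $s=0$. None has larger weight: the three terms add $(\mu+4)/4$, $(\mu+6)/4$ and $\mu/4$ to the weight of $Q$, while $s_{\mu+3}$ adds $(\mu+6)/4$. After finitely many applications of \eqref{eq:rule}, a polynomial as in Thm.~\ref{thm:linear} is thus replaced by a $\Q[t]$-linear combination of $s_1,\ldots,s_1^j$. Now apply \eqref{eq:s1}.\qed

\begin{remark}
Take $\alpha=\zeta=0$. Since $\langle s_3\rangle=\langle ts_1\rangle$ and $\langle s_5\rangle=\langle t^2s_1-2s_1^2\rangle$, the coefficient of $\eps^2$ in \eqref{eq:poisson} is
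\[
\Big\langle\frac{s_5}{10}-\frac{ts_3}{12}\Big\rangle_\pm=-\frac{t^2}{60}F_\pm'(t)-\frac15F_\pm''(t).
\]
For the upper sign this is the correction term of \cite{BJ}. The linear form hypothesis of \cite{B} concerns the same expansion in the variables $h=2^{-1/3}\nu^{-2/3}$ and $\tau$, where $2r=\nu(1-h\tau)$. Then $t=\tau(1-h\tau)^{-1/3}$ and $\eps^2=2h(1-h\tau)^{-2/3}$. As $Q_j(0)$ has weight at most $j$ and vanishes for odd $j$, re-expanding in $h$ shows that the hypothesis is true, with the same polynomials for both signs.
\end{remark}

\section{Generalized De-Poissonization}\label{sect:depoisson}

From now on the parameters are those of \eqref{eq:cases} and $r=\sqrt N$. We parametrize the right half of the circle $|z|=r$ by $z=r+\zeta=re^{\ii v/r}$ and put
\[
\cI[g]:=\int_{-\pi r/2}^{\pi r/2}g(\zeta)\,e^{(z^2-r^2)/2-\ii rv}\,dv,\qquad M(y):=\cI\big[e^{y\zeta}\big].
\]
On this half circle,
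\begin{equation}\label{eq:circle}
\big|e^{(z^2-r^2)/2}\big|=e^{-(\Im\zeta)^2},\qquad \Re\zeta\le0,\qquad \frac2\pi|v|\le|\Im\zeta|\le|\zeta|\le|v|.
\end{equation}
Let $\Lambda(y)\in\Q[y][[r^{-1}]]$ be the formal solution of
\begin{equation}\label{eq:riccati}
2\Lambda'+y+r^{-1}\big(\Lambda''+\Lambda'^2+y\Lambda'\big)=0,\qquad\Lambda(0)=0.
\end{equation}
Comparing powers of $r^{-1}$ determines it uniquely:
\begin{equation}\label{eq:Lambda}
\Lambda(y)=-\frac{y^2}4+\Big(\frac y4+\frac{y^3}{24}\Big)r^{-1}-\frac{y^2}{16}\,r^{-2}+\cdots.
\end{equation}
By uniqueness, $\Lambda$ is invariant under $(y,r)\mapsto(-y,-r)$.

\begin{lemma}\label{lem:M}
As $r\to\infty$ we have $M(0)\to\sqrt\pi$, and $M(y)/M(0)$ has the asymptotic expansion $e^{\Lambda(y)}$ in powers of $r^{-1}$. The expansion is locally uniform for $y\in\C$ and can be differentiated in $y$ any number of times.
\end{lemma}

\begin{proof}
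We use Laplace's method. By \eqref{eq:circle} the integrand of $M(y)$ is at most $e^{|yv|-4v^2/\pi^2}$ in modulus, so the range $|v|>r^{1/4}$ contributes less than any power of $r^{-1}$. The exponent of the integrand is
\[
\ii yv-v^2+\sum_{j\ge1}r^{-j}\Big(\frac{y(\ii v)^{j+1}}{(j+1)!}+\frac{(2\ii v)^{j+2}}{2\,(j+2)!}\Big).
\]
For $|v|\le r^{1/4}$ the exponential of the sum equals its Taylor polynomial of degree $m$ in $r^{-1}$ up to $O(r^{-m-1}(1+|v|)^{3m+3})$. Termwise integration gives
\[
M(y)\sim\sqrt\pi\,e^{-y^2/4}\Big(1+\sum_{j\ge1}M_j(y)\,r^{-j}\Big)
\]
with polynomials $M_j$, locally uniformly in $y$. Cauchy's formula permits differentiation.

The $v$-derivative of the exponent is $\ii r^{-1}(\zeta^2+(2r+y)\zeta+ry)$, and the integrand is exponentially small at both endpoints. Hence $M''+(2r+y)M'+ryM$ is exponentially small. The formal logarithm of the expansion of $M(y)/M(0)$ therefore solves \eqref{eq:riccati}.
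\end{proof}

The following is a form of the Jasz expansion of \cite{JS}. For $\alpha=1$, such an expansion was derived formally in \cite[\S5.2]{B}.

\begin{theorem}\label{thm:jasz}
With $r^{-1}=\eps^3$ in $\Lambda$, define $R_j\in\cA$ by
\begin{equation}\label{eq:Omega}
\Omega:=S+\Lambda(\alpha+Y)-\Lambda(\alpha),\qquad e^\Omega=1+\sum_{j\ge1}R_j\,\eps^j.
\end{equation}
Then, for each fixed $m\ge0$ and uniformly for bounded $t$ as $n\to\infty$,
\[
p_\varoast(n;l)=F_\beta(t)+\sum_{j=1}^m\langle R_j\rangle_\beta\,\eps^j+O(\eps^{m+1}).
\]
\end{theorem}

\begin{proof}
Write both coefficients in \eqref{eq:ratio} as Cauchy integrals over $|z|=r$. After a common factor is cancelled, the right half circle contributes $\cI[e^{\alpha\zeta}G_\beta(r+\zeta)]$ and $M(\alpha)$, respectively. If $\alpha=0$, then $N$ is even and $G_\beta(z)=e^{-z^2/2}f_l^\varoast(z)$ is an even function, so the left half circle contributes the same. If $\alpha=1$, it contributes $O(re^{-r})$: there $|e^\zeta|\le e^{-r}$, while $e^{(z^2-r^2)/2}$ and, by Lemma~\ref{lem:growth}, $e^{(z^2-r^2)/2}G_\beta(z)$ are bounded by $2$. Since $M(\alpha)$ has a nonzero limit,
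\[
p_\varoast(n;l)=\frac{\cI[e^{\alpha\zeta}G_\beta(r+\zeta)]}{M(\alpha)}+O(re^{-r}).
\]
Insert \eqref{eq:poisson}. By \eqref{eq:circle} its error term contributes at most
\[
C\eps^{m+1}\int_\R(1+|v|)^{m+1}e^{-2v^2/\pi^2}\,dv=O(\eps^{m+1}).
\]
In the remaining finite sum, each power $\zeta^k$ gets replaced by $M^{(k)}(\alpha)/M(\alpha)$. By Lemma~\ref{lem:M} this quotient has the expansion $e^{-\Lambda(y)}\partial_y^ke^{\Lambda(y)}|_{y=\alpha}$ in powers of $\eps^3$. By Taylor's formula, the replacement turns the formal series $e^{S+\zeta Y}$ into $e^Se^{\Lambda(\alpha+Y)-\Lambda(\alpha)}=e^\Omega$.
\end{proof}

\section{Expansions of the Length Distributions}\label{sect:main}

We write $D=d/dt$ and recall that $t=(\nu+\alpha-2\sqrt N)/N^{1/6}$.

\begin{theorem}\label{thm:main}
There are differential operators $\cL_{\alpha,j}=\sum_{k=1}^jc_{\alpha,jk}(t)D^k$ with $c_{\alpha,jk}\in\Q[t]$ such that, for $\varoast\in\{\boxslash,\boxbslash,\boxdot\}$, for each integer $m\ge0$ and for all real $t_0<t_1$,
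\begin{equation}\label{eq:main}
p_\varoast(n;l)=F_\beta(t)+\sum_{j=1}^m\cL_{\alpha,j}F_\beta(t)\cdot N^{-j/6}+O\big(N^{-(m+1)/6}\big),
\end{equation}
uniformly as $n,l\to\infty$ with $t_0\le t\le t_1$. In the fixed-point free cases, $\cL_{0,j}=0$ for odd $j$ and
\begin{align*}
\cL_{0,2}&=-\frac{t^2}{60}D-\frac65D^2,\\
\cL_{0,4}&=\Big(-\frac{551}{700}+\frac{2t^3}{1575}\Big)D+\Big(-\frac{43t}{175}+\frac{t^4}{7200}\Big)D^2+\frac{t^2}{50}D^3+\frac{18}{25}D^4,\\
\cL_{0,6}&=-\Big(\frac{1144t}{7875}+\frac{41t^4}{283500}\Big)D+\Big(\frac{11t^2}{1680}-\frac{t^5}{47250}\Big)D^2
+\Big(\frac{20413}{15750}+\frac{9t^3}{3500}-\frac{t^6}{1296000}\Big)D^3\\
&\qquad+\Big(\frac{258t}{875}-\frac{t^4}{6000}\Big)D^4-\frac{3t^2}{250}D^5-\frac{36}{125}D^6.
\end{align*}
In the general involution case,
\begin{align*}
\cL_{1,1}&=0,\qquad \cL_{1,2}=\cL_{0,2},\qquad \cL_{1,3}=\frac t6D,\qquad \cL_{1,4}=\cL_{0,4}-\frac14D,\\
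\cL_{1,5}&=-\frac{t^2}{90}D+\Big(\frac1{10}-\frac{t^3}{360}\Big)D^2-\frac t5D^3,\qquad
\cL_{1,6}=\cL_{0,6}+\frac t{45}D+\frac{13t^2}{720}D^2+\frac3{10}D^3,\\
\cL_{1,7}&=\Big(\frac{117}{1400}+\frac{t^3}{675}\Big)D+\Big(-\frac{171t}{700}+\frac{t^4}{2520}\Big)D^2+\Big(-\frac{41t^2}{1400}+\frac{t^5}{43200}\Big)D^3\\
&\qquad+\Big(-\frac3{25}+\frac{t^3}{300}\Big)D^4+\frac{3t}{25}D^5.
\end{align*}
\end{theorem}

\begin{proof}
In both series \eqref{eq:SY} the coefficient of $\eps^j$ vanishes at $s=0$ and has weight at most $j$, because $(j+3)/4\le j$ for $j\ge1$ and $(j+6)/4\le j$ for $j\ge2$. These two properties are preserved under sums, products and multiplication by elements of $\Q[[\eps]]$. Hence they hold for $\Omega$ and for $e^\Omega-1$. By Thm.~\ref{thm:linear}, $\langle R_j\rangle_\beta=\cL_{\alpha,j}F_\beta$ with an operator of the stated form, and \eqref{eq:main} is Thm.~\ref{thm:jasz}.

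If $\alpha=0$, then $S$ is even in $\eps$, while $Y$ and $r^{-1}$ are odd. By the invariance of $\Lambda$, the series $\Omega$ is even in $\eps$, so that $R_j=0$ for odd $j$. The displayed operators result from applying \eqref{eq:rule} to $R_1,\ldots,R_7$, which is carried out in Appendix~\ref{app}.
\end{proof}

\begin{remark}
For $\alpha=0$, take $2m+1$ in place of $m$. Then \eqref{eq:main} has $m$ correction terms in powers of $(2n)^{-1/3}$ and the error $O(n^{-(m+1)/3})$. This is \cite[Thm.~6.2]{B} without its two hypotheses, with $F_{\varoast,j}=\cL_{0,2j}F_\beta$. For $\alpha=1$ we get \cite[Conj.~6.1]{B}, with $F_{\boxdot,j}=\cL_{1,j}F_1$. The case $m=0$ gives \cite[Thm.~6.1]{B} without the factor $\sqrt{\log n}$ in the error.
\end{remark}

\appendix

\section{Evaluation of the First Expansion Terms}\label{app}

We write $x:=s_1$. By \eqref{eq:SY}, \eqref{eq:Lambda} and $\alpha^2=\alpha$, the coefficients of $\Omega=\sum_j\Omega_j\eps^j$ are $\Omega_1=0$ and
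\begin{align*}
\Omega_2&=\frac{s_5}{10}-\frac{ts_3}{12}-x^2,
&\Omega_3&=-\alpha\,\frac{s_3}6,\\
\Omega_4&=\frac{3s_7}{112}-\frac{ts_5}{80}-\frac{xs_3}2+\frac{2+\alpha}4\,x,
&\Omega_5&=\alpha\Big(\frac{x^2}2-\frac{s_5}{20}\Big),\\
\Omega_6&=\frac{s_9}{144}-\frac{ts_7}{448}-\frac{s_3^2}{16}-\frac{xs_5}8+\frac{2+\alpha}{16}\,s_3+\frac{x^3}3,
&\Omega_7&=\alpha\Big(\frac{xs_3}4-\frac x4-\frac{3s_7}{224}\Big).
\end{align*}
Thus $R_1=0$, $R_2=\Omega_2$, $R_3=\Omega_3$ and
\begin{align*}
R_4&=\Omega_4+\tfrac12\Omega_2^2,&R_5&=\Omega_5+\Omega_2\Omega_3,\\
R_6&=\Omega_6+\Omega_2\Omega_4+\tfrac12\Omega_3^2+\tfrac16\Omega_2^3,&R_7&=\Omega_7+\Omega_2\Omega_5+\Omega_3R_4.
\end{align*}
Write $P\equiv Q$ if $\langle P\rangle_\pm=\langle Q\rangle_\pm$ for all $t$ and both signs. If $Q$ does not contain $t$ and $Q\equiv P(t,x)$, differentiation in $t$ gives
\begin{equation}\label{eq:timesx}
x^kQ\equiv(x-\partial_t)^kP(t,x).
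\end{equation}
So only monomials in $s_3,s_5,\ldots$ have to be reduced. Thirteen of them occur. Each entry of the following list comes from earlier ones by \eqref{eq:timesx} and one application of \eqref{eq:rule} to the factor of smallest index:
\begin{align*}
s_3&\equiv tx,\qquad s_5\equiv t^2x-2x^2,\qquad s_7\equiv(t^3+4)x-6tx^2,\\
s_3^2&\equiv-4tx+t^2x^2,\qquad s_3^3\equiv28tx-12t^2x^2+t^3x^3,\\
s_9&\equiv(t^4+20t)x-12t^2x^2+8x^3,\\
s_3s_5&\equiv-7t^2x+(t^3+10)x^2-2tx^3,\\
s_3s_7&\equiv-(10t^3+28)x+(t^4+52t)x^2-6t^2x^3,\\
s_5^2&\equiv-(12t^3+24)x+(t^4+48t)x^2-4t^2x^3+4x^4,\\
s_5s_7&\equiv-(17t^4+180t)x+(t^5+148t^2)x^2-(8t^3+88)x^3+12tx^4,\\
s_3^2s_5&\equiv70t^2x-(18t^3+80)x^2+(t^4+28t)x^3-2t^2x^4,\\
s_3s_5^2&\equiv(156t^3+240)x-(26t^4+552t)x^2+(t^5+96t^2)x^3-(4t^3+40)x^4+4tx^5,\\
s_5^3&\equiv(326t^4+2184t)x-(36t^5+2200t^2)x^2+(t^6+216t^3+1136)x^3\\*
&\qquad-(6t^4+288t)x^4+12t^2x^5-8x^6.
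\end{align*}
For $\alpha=0$, substitution gives
\begin{align*}
\Omega_2&\equiv\tfrac{t^2}{60}x-\tfrac65x^2,\qquad
\Omega_4\equiv\big(\tfrac{t^3}{70}+\tfrac{31}{28}\big)x-\tfrac{89t}{140}x^2,\\
\Omega_2^2&\equiv-\big(\tfrac{7t^3}{225}+\tfrac{16}{25}\big)x+\big(\tfrac{t^4}{3600}+\tfrac{39t}{50}\big)x^2-\tfrac{t^2}{25}x^3+\tfrac{36}{25}x^4,\\
\Omega_6&\equiv\big(\tfrac{19t^4}{4032}+\tfrac{761t}{1008}\big)x-\tfrac{173t^2}{672}x^2+\tfrac{23}{36}x^3,\\
\Omega_2\Omega_4&\equiv-\big(\tfrac{521t^4}{33600}+\tfrac{9383t}{8400}\big)x+\big(\tfrac{t^5}{4200}+\tfrac{3359t^2}{5600}\big)x^2-\big(\tfrac{233t^3}{8400}+\tfrac{471}{140}\big)x^3+\tfrac{267t}{350}x^4,\\
\Omega_2^3&\equiv\big(\tfrac{443t^4}{6750}+\tfrac{761t}{250}\big)x-\big(\tfrac{7t^5}{4500}+\tfrac{403t^2}{200}\big)x^2+\big(\tfrac{t^6}{216000}+\tfrac{151t^3}{1000}+\tfrac{1072}{125}\big)x^3\\*
&\qquad-\big(\tfrac{t^4}{1000}+\tfrac{351t}{125}\big)x^4+\tfrac{9t^2}{125}x^5-\tfrac{216}{125}x^6.
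\end{align*}
On passing to $\alpha=1$, the term $R_2$ is unchanged, $R_4$ increases by $x/4$, and $R_6$ increases by
\[
\tfrac1{16}s_3+\tfrac1{72}s_3^2+\tfrac14x\Omega_2\equiv-\tfrac t{45}x+\tfrac{13t^2}{720}x^2-\tfrac3{10}x^3.
\]
The odd orders for $\alpha=1$ are assembled from
\begin{align*}
\Omega_3&\equiv-\tfrac t6x,\qquad
\Omega_5\equiv-\tfrac{t^2}{20}x+\tfrac35x^2,\qquad
\Omega_7\equiv-\big(\tfrac{3t^3}{224}+\tfrac{31}{56}\big)x+\tfrac{37t}{112}x^2,\\
\Omega_2\Omega_3&\equiv\tfrac{11t^2}{180}x-\big(\tfrac{t^3}{360}+\tfrac12\big)x^2+\tfrac t5x^3,\\
\Omega_2\Omega_5&\equiv\big(\tfrac{37t^3}{1200}+\tfrac8{25}\big)x-\big(\tfrac{t^4}{1200}+\tfrac{103t}{200}\big)x^2+\tfrac{7t^2}{100}x^3-\tfrac{18}{25}x^4,\\
\Omega_3R_4&\equiv\big(\tfrac3{20}-\tfrac{2861t^3}{151200}\big)x+\big(\tfrac{31t^4}{25200}-\tfrac{167t}{2800}\big)x^2-\big(\tfrac{t^5}{43200}+\tfrac{57t^2}{1400}\big)x^3+\big(\tfrac{t^3}{300}+\tfrac35\big)x^4-\tfrac{3t}{25}x^5.
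\end{align*}
Adding up and replacing $x^k$ by $(-D)^k$, according to \eqref{eq:s1}, gives the operators of Thm.~\ref{thm:main}.

\end{document}
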